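# The sharp growth threshold for the planar Schrödinger–Poisson system with a positive potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+\phi u+W'(u)=0$, $\Delta\phi=u^2$ in $\mathbb R^2$, where $W\in C^1(\mathbb R)$ and $W\ge 0=W(0)$. Azzollini found a nontrivial solution for certain $W$ of subquartic growth and left quartic growth open. We prove that the single condition $\limsup_{s\to+\infty}4W(s)/s^4<j_0^{-2}$ suffices, where $j_0$ is the first zero of the Bessel function $J_0$, and that this constant is optimal. Under the corresponding condition on $W'$ and a mild condition at the origin, we obtain radial solutions with any prescribed number of sign changes.

## 1. Introduction and results

We consider
$$-\Delta u+\phi_u u+W'(u)=0\quad\text{in }\mathbb R^2,\qquad \phi_u=\tfrac1{2\pi}\log|\cdot|*u^2, \tag{P}$$
under the standing assumption
$$W\in C^1(\mathbb R),\qquad W\ge0,\qquad W(0)=0. \tag{W}$$
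Note that (W) implies $W'(0)=0$. Let $E=\{u\in H^1(\mathbb R^2):\int\log(2+|x|)u^2<\infty\}$. A *solution* is a function $u\in E$ with $W'(u)\in L^1_{loc}$ that satisfies (P) in distributions. We call it *regular* if it is nontrivial, radial, $C^2$ and exponentially decaying, with $W(u)\in L^1$.

### Previous results

The variational theory of (P) was developed by Stubbe [13], Cingolani–Weth [7] and Du–Weth [9]. These works treat quadratic $W$ and focusing power perturbations of it. Wen, Chen and Rădulescu [15] treated a class that contains some nonnegative $W$, but their monotonicity hypothesis forces such $W$ to be $O(|s|^3)$ at infinity.

To my knowledge, the best result under (W) is that of Azzollini [2]. He proved that (P) has one nontrivial solution if either

* **(W3)** $|W'(s)|\le C_1|s|+C_2|s|^{p-1}$ with $2<p<3$, or
* **(W3′)** $W(s)\le C_1s^2+C_2|s|^p$ with $2<p<4$, and $0\le sW'(s)\le4W(s)$.

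He notes that his method does not reach the power four. Related work concerns prescribed mass with an unknown frequency [6], the opposite sign of the coupling [3], or logarithmic nonlinearities with confining potentials [8, 10]. These results do not settle the quartic case.

### New results

Put
$$\mu_*=j_0^{-2}\approx0.1729 .$$
Thus $1/\mu_*$ is the first Dirichlet eigenvalue of the unit disc $B_1$.

**Theorem 1 (existence).** *Assume (W) and*
$$\limsup_{s\to+\infty}\frac{4W(s)}{s^4}<\mu_* .$$
*Then (P) has a nonnegative, nonincreasing regular solution. More generally, the conclusion holds if, for some $\mu<\mu_*$,*
$$\liminf_{T\to\infty}\ T^{-4}\max_{0\le s\le T}\Big(W(s)-\frac\mu4s^4\Big)=0. \tag{G}$$

Nothing beyond (W) is assumed about $W'$ or about the behaviour of $W$ near $0$.

**Theorem 2 (nodal solutions).** *Assume (W) and $\limsup_{|s|\to\infty}W'(s)/s^3<\mu_*$. Assume also that*
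$$W(s)/s^2\ \text{ either stays bounded or tends to }+\infty\text{ as }s\to0. \tag{Z}$$
*Then for every integer $k\ge0$ there are regular solutions $u_k^+,u_k^-$ that change sign exactly $k$ times and satisfy $\pm u_k^\pm(0)>0$. For $k=0$, condition (Z) is not needed and $|u_0^\pm|$ is nonincreasing.*

Here $W$ need not be even. Each of (W3) and (W3′) implies the hypotheses of Theorem 2, so there are infinitely many solutions in every case treated in [2].

**Theorem 3 (optimality).** *Assume (W) and $sW'(s)\ge(\mu_*s^4-s^2)_+$ for all $s$. Then (P) has no nontrivial solution, radial or not.*

In particular, Theorems 1 and 2 fail for $W=\mu_*s^4/4$.

**Corollary 4.**

*(i) Let $W(s)=\frac\omega2s^2+\frac\gamma p|s|^p$ with $\omega\ge0$ and $\gamma>0$. If $1<p<4$, or if $p=4$ and $\gamma<\mu_*$, then (P) has infinitely many regular solutions. If $p\ge4$ and $\gamma\ge\mu_*$, it has only the zero solution.*

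*(ii) Let $W$ satisfy (W) and (Z), with arbitrary growth. For each $k$ there is $\gamma_k>0$ such that, for $0<\gamma<\gamma_k$, problem (P) with potential $\gamma W$ has solutions $u_k^\pm$ as in Theorem 2. For $k=0$, condition (Z) is not needed.*

We do not decide the borderline case $\limsup 4W/s^4=\mu_*$ for general $W$, nor the exact range of $\gamma$ when $p>4$.

### Method

We solve the problem on large discs and pass to the limit. A mechanical energy for the radial equation reduces compactness to a bound on $\int u^2$.

For Theorem 2 we prove such a bound by blow-up. We then apply Schauder's theorem to an eigenfunction map, a device that goes back to Wolkowisky [17].

For Theorem 1 we use a large-mass, or Thomas–Fermi, limit; see [11] for such limits with Riesz kernels and a cubic term. We show that the limit profile is determined by its mass, however much $W'$ oscillates. This gives a barrier that confines nearly optimal mountain-pass paths.

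## 2. Two inequalities and the proof of Theorem 3

Write $V(u)=\int_{\mathbb R^2}\phi_uu^2\,dx$. Part (a) below is a form of the known value of the norm of the logarithmic potential operator on the disc [1]. The combination of inequalities used in (b) is in the spirit of [8].

**Lemma 5.**

*(a) $V(u)\ge-\mu_*\int u^4$ for all $u\in E$. For every $\mu<\mu_*$ there is a radial $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $V(\zeta)+\mu\int\zeta^4<0$.*

*(b) If $u\in E$ and $V(u)<0$, then $\int|\nabla u|^2>\int u^2$.*

*Proof.* (a) Apply Riesz's rearrangement inequality to $u^2$ with the kernel $\log_+(N/|x|)$. Subtract $(\int u^2)^2\log N$ and let $N\to\infty$. This shows that symmetric decreasing rearrangement does not increase $V$, so we may assume that $u$ is radial. Newton's theorem then gives
$$\phi_u(r)=\int_0^\infty\log\max(r,t)\,u(t)^2\,t\,dt. \tag{1}$$
Hence $\psi=-\phi_u$ is nonpositive outside $B_1$, and $\psi_+\in H^1_0(B_1)$. Since $-\Delta\psi=u^2$,
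$$-V(u)\le\int\psi_+u^2=\|\nabla\psi_+\|_2^2,\qquad \int\psi_+u^2\le\sqrt{\mu_*}\,\|\nabla\psi_+\|_2\|u^2\|_2 .$$
The inequality follows.

If $u^2=J_0(j_0|x|)\mathbf 1_{B_1}$, then $\psi=\mu_*u^2$ in $B_1$, so $V(u)=-\mu_*\int u^4$. A uniform approximation of this $u\ge 0$ gives $\zeta$.

(b) Normalize $\int u^2=1$. The sharp logarithmic Hardy–Littlewood–Sobolev inequality [4, 5] and the sharp logarithmic Sobolev inequality [14] state that
$$\int u^2\log u^2+4\pi V(u)\ge-\log(\pi e),\qquad \int u^2\log u^2\le\log\frac{\|\nabla u\|_2^2}{\pi e}.$$
Thus $\log\|\nabla u\|_2^2\ge-4\pi V(u)>0$. ∎

*Proof of Theorem 3.* Let $u\neq0$ be a solution. Test (P) with $\chi(x/j)\max(-j,\min(u,j))$, where $\chi$ is a standard cutoff. This is justified by mollification. Since $|\phi_u|\le C\log(2+|x|)$ and $uW'(u)\ge0$, dominated convergence and Fatou's lemma give
$$\int|\nabla u|^2+V(u)+\int uW'(u)\le0 .$$
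Hence $V(u)<0$. By Lemma 5, the left side is then strictly larger than
$$\int u^2-\mu_*\int u^4+\int(\mu_*u^4-u^2)=0,$$
a contradiction. ∎

## 3. Radial solutions on discs

Let $W$ satisfy (W), and let $R\ge2$ and $\lambda\in\mathbb R$. A *$(W,R,\lambda)$-solution* is a radial function $u\in C^2(\overline B_R)$, $u\not\equiv0$, extended by zero, such that
$$u''+\frac{u'}r=W'(u)-\psi u,\qquad u(R)=0,\qquad\psi:=\lambda-\phi_u .$$
We write
$$m(r)=\int_0^ru^2t\,dt,\qquad M=M(u)=m(R),\qquad a=u(0),\qquad b=\psi(0),$$
and call $M$ the mass. By (1), $\psi'=-m(r)/r$. For $r\ge1$, (1) also gives
$$M\log r\le\phi_u(r)\le M\log r+\phi_u(1),\qquad (M-m(r))\log r\le\phi_u(1). \tag{2}$$

Define
$$P=u'^2+\psi u^2-2W(u).$$
Then $P'=-2u'^2/r+\psi'u^2$, so
$$P(r)=u'(R)^2+\int_r^R\frac{2u'^2+m(t)u^2}{t}\,dt. \tag{3}$$
Thus $P$ is nonnegative and nonincreasing. It is positive at $0$ and wherever $u\ne0$. Integrating $P'$ between any $t,r\in[0,R]$ gives
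$$P(r)=u'(t)^2+\psi(r)u(t)^2-2W(u(t))+\int_t^r\psi'(\tau)\big(u(\tau)^2-u(t)^2\big)d\tau-2\int_t^r\frac{u'^2}\tau d\tau. \tag{4}$$
Finally, $(r^2P)'=2r(\psi u^2-2W(u))-mm'$. This yields the Pohozaev identity
$$R^2u'(R)^2=2\int_0^R\psi u^2r\,dr-4\int_0^RW(u)\,r\,dr-\frac{M^2}2. \tag{5}$$

The following estimates do not depend on $W$ or $R$.

**Lemma 6.** *Every $(W,R,\lambda)$-solution has these properties.*

*(a) $a\ne0$, $b>0$, and $|u(r)-a|\le\frac12\sqrt b\,|a|\,r$.*

*(b) $a^2\le8M\max(1,b)$ and $b\le\lambda+\frac M2(9+\log_+b)$.*

*(c) If $\lambda\le0$, then $M>1/72$.*

*(d) If $\psi(r_0)\le-\kappa^2$ with $\kappa\ge0$, then $e^{\kappa r}|u(r)|$ is nonincreasing on $[r_0,R]$.*

*(e) $\phi_u(1)\le\lambda_++M^{2/3}$.*

*(f) If $u$ has at most $k$ zeros in $(0,R)$, then $[0,R]$ is a union of at most $2k+1$ intervals on which $u$ is monotone. If $u\ge0$, then $u$ is nonincreasing.*

*Proof.* (a) We have $0<P(0)\le ba^2$, so $a\neq 0$ and $b>0$. By (3), $\int_0^Ru'^2/t\,dt\le ba^2/2$. Now apply Cauchy–Schwarz to $\int_0^r|u'|$.

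(b) Let $\ell=\min(1,b^{-1/2})$. On $[0,\ell]$ we have $|a|/2\le|u|\le3|a|/2$, so $M\ge a^2\ell^2/8$. Moreover,
$$b-\lambda=\int_0^R u^2r\log\frac1r\,dr\le M\log\frac1\ell+\frac94a^2\int_0^\ell r\log\frac\ell r\,dr\le\frac M2\log_+b+\frac92M .$$

(c) Suppose $b\le1/16$. Then $|u(r)-a|\le|a|r/8$, so $R\ge8$ and
$$\phi_u(0)\ge a^2\Big(\frac14\int_1^4r\log r\,dr-\frac{81}{256}\Big)>0 .$$
This contradicts $b=\lambda-\phi_u(0)>0$. Hence $b>1/16$, and (b) gives $M\ge2b/(9+\log_+b)>1/72$.

(d) On $[r_0,R]$ we have $u'^2\ge P+\kappa^2u^2$. So $|u|$ is strictly monotone on each component of $\{u\ne0\}\cap[r_0,R]$. It vanishes at the right endpoint of the component, so it is decreasing there. Hence $(u^2)'\le-2\kappa u^2$ on $[r_0,R]$.

(e) If the claim fails, (d) applies with $r_0=1$ and $\kappa=M^{1/3}$. Then
$$2\kappa\phi_u(1)\le-\int_1^R(u^2)'\,r\log r\,dr=\int_1^Ru^2(1+\log r)\,dr\le M .$$
So $\phi_u(1)\le M^{2/3}/2$, a contradiction.

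(f) Suppose $|u|$ has a positive local minimum at $t\in[0,R)$. Let $[t,r]$ be the maximal interval starting at $t$ on which $|u|\ge|u(t)|$. Then $u'(t)=0$ and $u(r)=u(t)$, so (4) gives $u'(r)^2\le-2\int_t^ru'^2/\tau\,d\tau$. Thus $u$ is constant on $[t,r]$, and by the equation so is $\psi$. This contradicts $\psi'<0$.

Hence $|u|$ is nonincreasing on the first nodal interval and unimodal on the others. If $u\ge0$, then $P=0$ at any interior zero, so $u$ vanishes from that point on. ∎

**Lemma 7 (compactness).** *Let $W_n$ satisfy (W), let $W_n\to W$ in $C^1_{loc}$, and let $R_n\to\infty$. Let $u_n$ be $(W_n,R_n,0)$-solutions with $M(u_n)\le\overline M$. Then $|u_n(r)|\le Se^{-cr}$, where $S,c>0$ depend only on $\overline M$. A subsequence converges in $C^1_{loc}$ to a regular solution $u$ of (P) with $u(0)\ne0$.*

*Proof.* By Lemma 6(b), $a_n$ and $b_n$ are bounded. By (a), $u_n$ is uniformly bounded on $[0,2]$. By (2) and (c), $\psi_n(2)\le-(\log2)/72$. So (d) gives the exponential bound.

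We have $ru_n'=\int_0^r(W_n'(u_n)-\psi_nu_n)\,t\,dt$. By the Arzelà–Ascoli theorem, a subsequence converges in $C^1_{loc}$ to some $u$. By dominated convergence, $\phi_{u_n}\to\phi_u$ locally uniformly and $M(u)\ge1/72$. So $u$ is a nontrivial $C^2$ solution. Passing to the limit in (a) shows that $u(0)\ne0$.

Finally, $|W_n'(u_n)|\le C$. Hence $W(u)\le C|u|\in L^1$, and
$$\int u_n'^2r\,dr=\int\big(\psi_nu_n^2-u_nW_n'(u_n)\big)r\,dr\le C .$$
Therefore $u\in E$. ∎

## 4. A mass bound and the proof of Theorem 2

The growth hypothesis of Theorem 2 gives $\mu\in(0,\mu_*)$ and $C_0\ge0$ such that
$$sW'(s)\le\mu s^4+C_0|s|\qquad\text{for all }s. \tag{6}$$

**Proposition 8.** *Given $\mu\in(0,\mu_*)$, $C_0$, $k$ and $L\ge0$, there is $\overline M=\overline M(\mu,C_0,k,L)$ with the following property. Let $W$ satisfy (W) and (6). Let $u$ be a $(W,R,\lambda)$-solution with at most $k$ zeros in $(0,R)$ and with $0\le\lambda\le LM(u)$. Then $M(u)\le\overline M$.*

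*Proof.* Suppose there is a sequence of such $(W,R,\lambda,u)$ with $M\to\infty$. We omit its index and pass to subsequences freely.

*Step 1: the limit potential.* By Lemma 6(e),
$$-M^{2/3}\le\psi(1)\le LM,\qquad \phi_u(1)\le(L+1)M .$$
By (2), $m(L')\ge M/2$ for $L'=e^{2L+2}$. So (3) gives
$$P(r)\ge\int_r^{L'}\frac{mm'}{t^2}\,dt\ge\frac{M^2/4-m(r)^2}{2L'^2}\qquad(0\le r\le1). \tag{7}$$
Taking $r=0$ in (7), and using Lemma 6(b), we obtain
$$ba^2\ge cM^2,\qquad b\le CM\log M. \tag{8}$$

Since $|\psi'|\le M/r$, we may assume that $\psi/M\to\Psi$ locally uniformly on $(0,1]$. The limit is nonnegative, nonincreasing, and concave as a function of $\log r$. Hence either $\Psi\equiv0$ or $\Psi>0$ on $(0,1)$.

*Step 2: $\Psi>0$ on $(0,1)$.* Suppose $\Psi\equiv0$. Then $m(\frac12)\log2\le\psi(\frac12)-\psi(1)=o(M)$. So the set
$$Y=\{r\in[\tfrac14,\tfrac12]:u(r)^2\le M\}$$
has measure tending to $\frac14$. On $Y$, (7) gives $u'^2\ge P-\psi u^2\ge cM^2$. But Lemma 6(f) gives $\int_Y|u'|\le2(2k+1)\sqrt M$. This is a contradiction.

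*Step 3: $u$ is small only on short intervals.* Fix $K=[\delta,1-\delta]$ with $0<\delta<1/2$. On $K$ we have $cM\le\psi\le CM$. In particular $b^{-1/2}<\delta$ eventually. Let
$$Z=\{r\in K:|u(r)|\le M^{-1/4}\}.$$
We claim that eventually $|u'|\ge1$ on $Z$.

By (6), $2W(s)\le s^4/2+C_1$ for a fixed constant $C_1>0$. At points of $(0,1-\delta]$ where $u^2\le\psi$, we therefore have
$$P+C_1\ge u'^2+\tfrac12\psi u^2,\qquad\text{and hence}\qquad -P'\le\Big(\frac2r+\frac{2|\psi'|}\psi\Big)(P+C_1).$$
So $Q=r^2(P+C_1)/\psi^2$ satisfies $Q'\ge0$ at such points.

Given $r\in Z$, let $t\in[b^{-1/2},r]$ be the smallest number such that $u^2\le\psi$ on $[t,r]$. Either $u(t)^2=\psi(t)$, or $t=b^{-1/2}$. In the second case $u(t)^2\ge a^2/4$ by Lemma 6(a). In both cases, (8) gives
$$Q(r)\ge Q(t)\ge\frac{t^2u(t)^2}{2\psi(t)}\ge\frac1{2b}\min\Big(1,\frac{a^2}{4b}\Big)\ge\frac c{M\log^3M}.$$
Consequently
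$$u'(r)^2\ge P(r)-\psi(r)u(r)^2\ge\frac{cM}{\log^3M}-C_1-C\sqrt M,$$
which proves the claim.

By Lemma 6(f), $Z$ is a union of at most $2k+1$ intervals of length at most $2M^{-1/4}$. We may assume that they shrink to a finite set $F$.

*Step 4: comparison with the first eigenvalue.* We may assume that the measures $M^{-1}u^2r\,dr$ converge weakly on $K$ to a measure $\nu\ge0$. Let $\eta\in C_c^\infty((\delta,1-\delta)\setminus F)$. On its support we eventually have $|u|>M^{-1/4}$, and so $W'(u)/u\le\mu u^2+C_0M^{1/4}$. Testing the equation with $\eta^2/u$ gives
$$\int\big(\psi-\mu u^2-C_0M^{1/4}\big)\eta^2r\,dr\le\int u'\Big(\frac{\eta^2}u\Big)'r\,dr\le\int\eta'^2r\,dr .$$
Divide by $M$ and pass to the limit. Since $F$ is Lebesgue null, we obtain $\Psi\,r\,dr\le\mu\nu$ on $K$.

Let $f>0$ be the first Dirichlet eigenfunction of the annulus $\{\delta<|x|<1-\delta\}$, with eigenvalue $\Lambda_\delta$. Since $-\Delta\psi=u^2$ and $\psi>0$ on $K$,
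$$\int_Kfu^2r\,dr=\Lambda_\delta\int_Kf\psi\,r\,dr+\big[rf'\psi\big]_\delta^{1-\delta}\le\Lambda_\delta\int_Kf\psi\,r\,dr .$$
In the limit,
$$0<\int_Kf\Psi\,r\,dr\le\mu\int_Kf\,d\nu\le\mu\Lambda_\delta\int_Kf\Psi\,r\,dr .$$
Thus $\mu\Lambda_\delta\ge1$. A point has zero capacity in the plane, so $\Lambda_\delta\to j_0^2$ as $\delta\to0$. Hence $\mu\ge\mu_*$, a contradiction. ∎

### Proof of Theorem 2

Fix $k$ and a sign $\pm$.

*Approximation.* For $n\ge4$, choose an odd function $\tau_n\in C^1(\mathbb R)$ with $0\le\tau_n'\le1$, such that $\tau_n'=0$ on $[0,1/n]\cup[n+1,\infty)$ and $\tau_n'=1$ on $[2/n,n]$. Set
$$W_n(s)=W(\tau_n(s))+n^{-3/2}\big(1-e^{-n^2s^2}\big).$$
Then $W_n\to W$ in $C^1_{loc}$. Each $W_n$ satisfies (W), and satisfies (6) with $C_0+1$ in place of $C_0$. The function $q_n(s)=W_n'(s)/s$ extends to a bounded continuous function on $\mathbb R$.

*A fixed point on $B_n$.* Fix $n$. Let $\mathcal B$ be the closed unit ball of $L^2((0,n),r\,dr)$, and let $M_1>1$. For $(v,M)\in\mathcal B\times[\frac1{72},M_1]$, put
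$$U=M\phi_v+q_n(\sqrt Mv).$$
By (1) and dominated convergence, $|U|\le C(1+|\log r|)$, and $U\in L^2(B_n)$ depends continuously on $(v,M)$.

By Sturm–Liouville theory, the $(k+1)$-st radial Dirichlet eigenvalue $\lambda(v,M)$ of $-\Delta+U$ on $B_n$ is simple. Its eigenfunction $e(v,M)$ has exactly $k$ zeros in $(0,n)$ and does not vanish at $0$. Normalize it by $\int e^2r\,dr=1$ and $\pm e(0)>0$.

By the min-max principle, $\lambda$ is continuous and bounded. The eigenfunctions are bounded in $H^2(B_n)$, hence precompact in $C(\overline B_n)$. By simplicity, $e$ is therefore continuous in $(v,M)$.

Since $U\le M\log n+\|q_n\|_\infty$, we have $\lambda(v,M)\le L_nM$ for $M\ge1$, where $L_n$ does not depend on $M_1$. Choose $M_1>\overline M(\mu,C_0+1,k,L_n)$.

Let $\Pi$ be the nearest-point projection of $\mathbb R$ onto $[\frac1{72},M_1]$. By Schauder's theorem, the map
$$(v,M)\mapsto\big(e(v,M),\ \Pi(M+\lambda(v,M))\big)$$
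has a fixed point. At this point, $u_n=\sqrt Mv$ is a $(W_n,n,\lambda)$-solution of mass $M$ with exactly $k$ zeros in $(0,n)$.

If $\lambda<0$, then $M=1/72$, contradicting Lemma 6(c). If $\lambda>0$, then $M=M_1$, contradicting Proposition 8. Hence $\lambda=0$.

*The limit.* Proposition 8 with $L=0$ bounds $M(u_n)$ uniformly in $n$. Lemma 7 gives a regular solution $u$ with $\pm u(0)>0$ and
$$\|u\|_\infty\le S(\mu,C_0,k). \tag{9}$$
As a pointwise limit of the $u_n$, it changes sign at most $k$ times. If $k=0$, then $|u|$ is nonincreasing by Lemma 6(f), and we are done. For $k\ge1$ we use (Z) to show that no sign change is lost.

Suppose first that $W(s)=O(s^2)$ at $0$. The function $P$ associated with $u$ is nonnegative, being a limit of nonnegative functions. Put $G=P+u^2$. On compact subsets of $(0,\infty)$ we have $u^2+u'^2\le CG$, and hence $|G'|\le CG$. A double zero of $u$ would force $G\equiv0$, so all zeros of $u$ are simple.

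By Lemma 6(d), the $k$ zeros of $u_n$ lie in $(0,1)$. They cannot tend to $0$, because $u(0)\ne0$. They cannot merge, by Rolle's theorem and $C^1$ convergence. So $u$ changes sign $k$ times.

Suppose next that $W(s)/s^2\to\infty$ at $0$. By construction,
$$\frac{W_n(s)}{s^2}\ge\min\Big(c\sqrt n,\ \frac14\inf_{0<|t|\le|s|}\frac{W(t)}{t^2}\Big)\qquad(0<|s|\le1).$$
Let $s$ be the extreme value of $u_n$ on one of its nodal intervals. Positivity of $P$ at the extremum gives $W_n(s)/s^2<b_n/2\le C$. So these $k+1$ values, which alternate in sign, stay bounded away from zero. By the uniform decay, they are attained in a fixed bounded interval. Again $u$ changes sign $k$ times. ∎

### Proof of Corollary 4

Part (i) follows directly from Theorems 2 and 3.

For (ii), let $S=S(\frac18,1,k)$ be as in (9). Choose a bounded $\tau\in C^1(\mathbb R)$ with bounded derivative and with $\tau(s)=s$ on $[-S,S]$. For small $\gamma$, the potential $\gamma W\circ\tau$ satisfies (6) with $\mu=\frac18$ and $C_0=1$. The solutions constructed above satisfy $|u|\le S$, so they solve (P) with potential $\gamma W$. ∎

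## 5. Proof of Theorem 1

### 5.1. Reduction and truncation

We look for a nonnegative solution, so we may replace $W(s)$ by $W(|s|)$. We may also assume that $\frac18\le\mu<\mu_*$ in (G).

If $W'(s)\le s^3/8$ for all large $s$, then Theorem 2 with $k=0$ gives the result. Otherwise, let $T_n\to\infty$ realize the lower limit in (G). Let $A_n$ be the smallest $s\ge T_n$ with $W'(s)\ge s^3/8$. The function $W(s)-\mu s^4/4$ is nonincreasing on $[T_n,A_n]$. So, writing $A=A_n$, we have
$$W'(A)\ge\frac{A^3}8,\qquad W(s)\le\frac\mu4s^4+o(A^4)\quad\text{uniformly on }[0,A]. \tag{10}$$

For $T\in\{A,A/4\}$, choose an even function $W_T$ satisfying (W) such that

* $W_T=W$ on $[0,T]$;
* $|W_T-W(T)|\le2(T+1)^3$ on $[T,T+1]$;
* $W_T'(s)=s^3$ for $s\ge T+1$;
* if $T=A$, then $W_A'(s)\ge s^3/8$ for all $s\ge A$.

To do this, interpolate $W_T'(s)/s^3$ linearly from $W'(T)/T^3$ to $1$ on a sufficiently short interval $[T,T+\varepsilon]$. Nonnegativity is preserved because $W'(T)<0$ implies $W(T)>0$.

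For $R\ge2$, define on the radial subspace $H$ of $H_0^1(B_R)$
$$I_T(u)=\int_0^R\Big(\frac12u'^2+\frac14\phi_{u_+}u_+^2+W_T(u_+)\Big)r\,dr .$$
This functional is $C^1$. It is coercive by Lemma 5(a), since $W_T(s)\ge s^4/4-C_T$. Its gradient is the identity plus a compact map. Hence it satisfies the Palais–Smale condition and attains its minimum. Testing with $u_-$ shows that its nonzero critical points are nonnegative $(W_T,R,0)$-solutions.

Take $\zeta$ from Lemma 5(a). By (10), for large $n$,
$$I_{A/4}(A\zeta/4)\le-c_1A^4, \tag{11}$$
where $c_1>0$ is independent of $n$ and $R$.

Now let $u$ be any nonnegative $(W_T,R,\lambda)$-solution with $|\lambda|\le1$. It is nonincreasing, so $u''(0)\le0$. Hence
$$\frac{W_T'(a)}a\le b\le\lambda+\int_0^1u^2r\log\frac1r\,dr\le\lambda+\min\Big(\frac{a^2}4,\frac{a\sqrt M}2\Big). \tag{12}$$
For large $n$, the first entry of the minimum gives
$$0\le u\le a\le T+1,\qquad b\le CA^2. \tag{13}$$
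If $T=A$, $\lambda=0$ and $a\ge A$, the second entry gives $M\ge A^2/16$. Therefore:
$$\text{a nonnegative }(W_A,R,0)\text{-solution with }M<A^2/16\text{ is a }(W,R,0)\text{-solution.} \tag{14}$$

### 5.2. A barrier in the mass

**Lemma 9.** *Fix $D>0$. For all sufficiently large $n$, the following holds for every $R\ge2$ and every minimizer $w$ of $I_{A/4}$.*

*(i) $D<M(w)<A^2/16-D$.*

*(ii) Every nonnegative $(W_A,R,\lambda)$-solution $v$ with $|\lambda|\le1$ and $|M(v)-M(w)|\le D$ satisfies $I_A(v)<0$.*

*Proof.* All constants below are independent of $n$ and $R$.

(i) By (11) and (13), $-c_1A^4\ge I_{A/4}(w)\ge-\frac14bM(w)\ge-CA^2M(w)$. So $M(w)\ge cA^2$. By (2) at $r=5/4$, Lemma 6(e) and (13),
$$M(w)\le\frac{25}{32}\Big(\frac A4+1\Big)^2+\frac{M(w)^{2/3}}{\log(5/4)} .$$
Hence $M(w)\le(\frac{25}{32}+o(1))A^2/16$, and (i) follows.

(ii) Suppose that, along a subsequence, there are $R$, $w$ and $v$ as in the statement with $I_A(v)\ge0$. We show that $A^{-4}I_A(v)$ and $A^{-4}I_{A/4}(w)$ have the same limit. This will contradict (11).

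In Steps 1 and 2, $(u,T)$ denotes either $(v,A)$ or $(w,A/4)$. In both cases $cA^2\le M\le CA^2$.

*Step 1: the limit profile determines the energy.* By (2), $\psi(3/2)\le-1$ for large $n$. From (13), (2) and Lemma 6(d),(e) we get
$$u(r)\le CAe^{-r},\qquad\phi_u(1)=o(A^2),\qquad|\psi(r)|\le CA^2\log(2+r).$$
Also $W_T(u)\le CA^4$ by (10), and $P\le ba^2\le CA^4$. The definition of $P$ then gives $|u'|\le CA^2$. Since $u$ is nonincreasing,
$$\int_0^Ru'^2(1+r)\,dr\le CA^2\Big(a+\int_0^Ru\,dr\Big)\le CA^3. \tag{15}$$
On $[3/2,R]$ we have $u'(r)^2\ge P(r)\ge u'(R)^2$. Hence $(R-\frac32)|u'(R)|\le a$, and so $R|u'(R)|\le CA$.

By Helly's theorem we may assume that $u^2/A^2\to\rho$ pointwise, where $\rho$ is bounded and nonincreasing. Since $\phi_u(1)=o(A^2)$, we have $\rho=0$ on $(1,\infty)$. By dominated convergence,
$$\frac M{A^2}\to M_\infty:=\int_0^1\rho\,r\,dr>0,\qquad\frac{\psi(r)}{A^2}\to\Psi(r):=-\int_0^1\log\max(r,t)\,\rho(t)\,t\,dt .$$
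Using (5) to eliminate $W_T$ from the energy, we obtain
$$I_T(u)=\frac12\int_0^R u'^2r\,dr+\frac{\lambda M}4+\frac14\int_0^R\psi u^2r\,dr-\frac{M^2}8-\frac{R^2u'(R)^2}4 .$$
Therefore
$$A^{-4}I_T(u)\to\frac14\int_0^1\Psi\rho\,r\,dr-\frac{M_\infty^2}8. \tag{16}$$
The right side depends only on $\rho$.

*Step 2: approximate pointwise maximality.* By (15), we may assume that $u'(r)^2=o(A^4)$ for a.e. $r\in(0,1)$. Fix such an $r$, and put $\hat u=\min(u,T)$. Let $s=s_n\ge0$ be any sequence with $\lim s^2/A^2<\rho(0+)$. We claim that
$$\psi(r)\hat u(r)^2-2W(\hat u(r))\ge\psi(r)s^2-2W(s)-o(A^4). \tag{17}$$

Choose $\delta\in(0,r)$ with $\rho(\delta)>\lim s^2/A^2$. For large $n$ we have $s\le T$, and $s=u(t)$ for some $t\in[\delta,R]$. Both $u$ and $\psi$ are nonincreasing, so the first integral in (4) is nonnegative whichever of $r,t$ is larger. By (4) and (15),
$$P(r)\ge\psi(r)s^2-2W(s)-CA^3/\delta .$$
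By (13) and the choice of $W_T$ and $r$, $P(r)$ differs from the left side of (17) by $o(A^4)$. This proves (17).

*Step 3: the two profiles coincide.* Denote the limits for $v$ and $w$ by $(\rho_1,\Psi_1)$ and $(\rho_2,\Psi_2)$. They have the same mass $M_\infty$. Define
$$r_1=\inf\{r>0:\rho_1(r)<\rho_2(0+)\},\qquad r_2=\inf\{r>0:\rho_2(r)<\rho_1(0+)\}.$$
Both numbers lie in $[0,1]$.

For a.e. $r\in(r_1,1)$ and a.e. $t\in(r_2,1)$, apply (17) twice: to $v$ at $r$ with $s=\hat w(t)$, and to $w$ at $t$ with $s=\hat v(r)$. When we add the two inequalities, all terms containing $W$ cancel. In the limit,
$$\big(\Psi_1(r)-\Psi_2(t)\big)\big(\rho_1(r)-\rho_2(t)\big)\ge0. \tag{18}$$

Each $\Psi_i$ is a decreasing $C^1$ diffeomorphism of $(0,1]$ onto $[0,\Psi_i(0))$. Let $X_i$ be its inverse, and set
$$g_i(y)=\rho_i(X_i(y)),\qquad N_i(y)=\int_0^{X_i(y)}\rho_i\,r\,dr>0 .$$
The rest of the argument is symmetric in the two indices, so assume $y_*:=\Psi_1(r_1)\le\Psi_2(r_2)$.

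The functions $g_i$ are nondecreasing. By (18), $(y-y')(g_1(y)-g_2(y'))\ge0$ for a.e. $y,y'\in(0,y_*)$. Letting $y'\to y$ from both sides shows that $g_1=g_2=:g$ a.e. on $(0,y_*)$.

On $[0,y_*)$, both pairs $(X_i,N_i)$ are therefore locally Lipschitz solutions of
$$\frac{dX}{dy}=-\frac XN,\qquad\frac{dN}{dy}=-g(y)\frac{X^2}N,\qquad (X,N)(0)=(1,M_\infty).$$
Since $g$ is bounded, the right side is locally Lipschitz in $(X,N)$ on $\{N>0\}$. By Gronwall's lemma, the two solutions agree. Hence $\rho_1=\rho_2$ a.e. on $(r_1,1)$.

On $(0,r_1)$ we have $\rho_1\ge\rho_2(0+)\ge\rho_2$. The masses are equal, so $\rho_1=\rho_2$ a.e. on $(0,1)$. Now (16) and (11) contradict $I_A(v)\ge0$. ∎

### 5.3. The confined mountain pass

Let $I$ denote the functional $I_T$ with $W$ in place of $W_T$. By (11), there is $t_0>0$ with $I(t_0\zeta)<0$. Set
$$\bar c=1+\max_{0\le t\le t_0}I(t\zeta),\qquad h(t)=\tfrac12\big(\sqrt{1+t^2}-1\big).$$
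Choose $D>0$ with $h(D)=\bar c+1$. Neither $\bar c$ nor $D$ depends on $n$ or $R$. Now fix $n$ so large that $A\ge t_0$ and Lemma 9 holds.

Let $R\ge2$, and let $w$ be a minimizer of $I_{A/4}$. Define
$$\Gamma=\{\gamma\in C([0,1],H):\gamma(0)=0,\ I_A(\gamma(1))<0\},\qquad c_R=\inf_{\gamma\in\Gamma}\max I_A\circ\gamma .$$
By Lemma 5(a), $I_A(u)\ge\frac12\|u\|^2-C_R\|u\|^4$, where $\|u\|^2=\int u'^2r\,dr$. Hence $0<c_R\le\bar c-1$.

**Claim.** *For every $\varepsilon\in(0,1)$ there is a path in $\Gamma$ along which $I_A(u)<c_R+\varepsilon$ and $M(u_+)\le M(w)+D$.*

*Proof.* Take a path in $\Gamma$ along which $I_A<c_R+\varepsilon$. If $M(u_+)$ never reaches $M(w)$, we are done. Otherwise, stop the path at the first point $z$ with $M(z_+)=M(w)$. If $I_A(z)<0$, we are again done. So assume $I_A(z)\ge0$, and consider
$$\Phi(u)=I_A(u)+h\big(M(u_+)-M(w)\big).$$
Like $I_A$, this functional is $C^1$ and bounded below, and it satisfies the Palais–Smale condition. Also $\Phi(z)=I_A(z)$.

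Let $\mathcal O$ be the component of the open set $\{\Phi<c_R+\varepsilon\}$ that contains $z$. On $\partial\mathcal O$ we have $\Phi=c_R+\varepsilon$. By Ekeland's principle on $\overline{\mathcal O}$ and the Palais–Smale condition, $\Phi$ attains its infimum over $\mathcal O$ at a critical point $v\in\mathcal O$. Since $|2h'|<1$, either $v=0$ or $v$ is a nonnegative $(W_A,R,\lambda)$-solution with $|\lambda|<1$.

Suppose $I_A(v)\ge0$. Then $h(M(v)-M(w))<\bar c$, so $|M(v)-M(w)|<D$. Lemma 9(i) excludes $v=0$, and Lemma 9(ii) gives a contradiction. Hence $I_A(v)<0$.

Join $z$ to $v$ by a path in $\mathcal O$, and stop when $I_A$ first equals $\max(-1,I_A(v))$. Along this piece,
$$I_A\le\Phi<c_R+\varepsilon,\qquad h\big(M(u_+)-M(w)\big)=\Phi-I_A<\bar c+1=h(D).$$
Appending it to the path from $0$ to $z$ proves the claim. ∎

We now use the quantitative minimax principle [16, Theorem 2.8] in the following form. If $0<\varepsilon<c_R/2$, $\gamma\in\Gamma$ and $\max I_A\circ\gamma\le c_R+\varepsilon$, then there is $u\in H$ with
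$$|I_A(u)-c_R|\le2\varepsilon,\qquad \operatorname{dist}(u,\gamma([0,1]))\le2\sqrt\varepsilon,\qquad\|I_A'(u)\|\le8\sqrt\varepsilon .$$
Apply this to the paths of the Claim and let $\varepsilon\to0$. The Palais–Smale condition gives a critical point $u_R$ with
$$I_A(u_R)=c_R>0,\qquad M(u_R)\le M(w)+D<A^2/16 .$$

By (14), $u_R$ is a nonnegative $(W,R,0)$-solution. It is nonincreasing by Lemma 6(f). Its mass is bounded independently of $R$, because $A$ is fixed. Lemma 7, with $W_n=W$ and $R\to\infty$, gives a nonnegative, nonincreasing regular solution of (P). This proves Theorem 1. ∎
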